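\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ex}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
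\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\begin{center}
\LARGE\textbf{Higher Coherence of Augmented Iwasawa Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\large\textbf{Abstract}
\end{center}

We prove that the augmented Iwasawa algebra of a reductive group of semisimple rank $r$ over a $p$-adic field, split or not, is $n$-coherent exactly when $n\geq r$. For an arbitrary linear algebraic group, and more generally for a closed linear group with a cocompact solvable subgroup, we compute the largest flat dimension of a product of flat modules in terms of a cone of weights. In particular, the algebra is coherent if and only if this cone is zero or a ray. We also decide coherence for every closed subgroup of $GL_N(\Qp)$ whose adjoint action has an eigenvalue that is not a unit.

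\section*{Introduction}

Let $G$ be a $p$-adic Lie group and $k$ a field of characteristic $p$. When $G$ is compact, a theorem of Lazard says that its completed group algebra is Noetherian. For general $G$, one combines the abstract group algebra $k[G]$ with the completed group algebra of a compact open subgroup. The resulting ring $kG$ was introduced by Kohlhaase in \cite{Koh17}, and following Timmins we call it the augmented Iwasawa algebra. It acts on every smooth representation of $G$ over $k$. It is seldom Noetherian, so one asks what remains of Lazard's theorem.

Shotton proved in \cite{Sho20} that $kSL_2(F)$ is coherent for every finite extension $F$ of $\Qp$. Timmins showed in \cite{Tim23} that among split semisimple groups, coherence holds only in rank one. He also settled the question for general linear groups, and for semidirect products of a unipotent algebraic group with a closed group of diagonal matrices. See also his thesis \cite{Tim23b}.

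We extend these results in two directions. First, we show that the rank measures exactly how far $kG$ is from being Noetherian. The Noetherian and coherent conditions are the cases $n=0$ and $n=1$ of $n$-coherence, and for a reductive group of semisimple rank $r$ the least $n$ for which $kG$ is $n$-coherent is $r$, Theorem \ref{thm:reductive}. Second, we remove the hypotheses that $G$ be split and semisimple. Theorem \ref{thm:algebraic} characterises coherence for all linear algebraic groups, as one case of a formula for the flat dimension of products of flat modules. Theorems \ref{thm:general} and \ref{thm:free} treat closed linear groups that need not be algebraic.

Our upper bounds come from actions on buildings. They extend to higher dimensions \AA berg's theorem on amalgams \cite{Abe82}, which was the tool used by Shotton. For the lower bounds we follow the strategy of \cite{Tim23}, using Timmins's faithful flatness theorem to pass to suitable closed subgroups. Where he computes the relations of an ideal explicitly, we construct non-zero classes in Tor from the Ore condition in the group ring of a nilpotent group. This works in every degree and for every unipotent group. The modules that we obtain over a reductive group are not smooth, so we make no claim about Conjecture 6.1.4 of \cite{EGH23} on finitely presented smooth representations.

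\section{Main results}\label{sec:main}

Throughout, $F$ is a finite extension of $\Qp$, and $v$ is the valuation on $\overline{\Q}_p$ with $v(p)=1$. The coefficient ring $k$ is either a field of characteristic $p$ or a complete discrete valuation ring of residue characteristic $p$. Modules are left modules unless we say otherwise.

A module $M$ over a ring $R$ is of type $\FP_n$ if there is an exact sequence $P_n\to\dots\to P_0\to M\to0$ with all $P_i$ finitely generated and free. It is of type $\FP_\infty$ if this holds for all $n$. Following Costa \cite{Cos94}, the ring $R$ is \emph{$n$-coherent} if every module of type $\FP_n$ is of type $\FP_{n+1}$. Thus $0$-coherent means Noetherian, and $1$-coherent means coherent.

\begin{thm}\label{thm:reductive}
Let $\bG$ be a connected reductive group over $F$ whose derived group has $F$-rank $r$. Let $G=\bG(F)$ and $n\geq0$. Then $kG$ is $n$-coherent if and only if $n\geq r$.
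\end{thm}

Theorem 1.1 and Corollary 1.2 of \cite{Tim23} are the case $n=1$, for split semisimple groups and general linear groups respectively.

For general groups we use the invariant
\[ c(R)=\sup\Big\{\text{flat dimension of }\prod_a F_a \;\Big|\; (F_a)\text{ a family of flat right $R$-modules}\Big\}. \]
By Theorem 2.1 of \cite{Cha60}, $R$ is left coherent if and only if $c(R)=0$. Rings with $c(R)\leq n$ are studied by Cort\'es-Izurdiaga in \cite{Cor16}.

By a cone we mean the set of non-negative linear combinations of finitely many vectors in a $\Q$-vector space. Its dimension is that of its span. For a cone $C$, put
\[ \delta(C)=\begin{cases}\dim C&\text{if $C$ is a vector space,}\\ \dim C-1&\text{otherwise.}\end{cases} \]
So $\delta(C)=0$ if and only if $C$ is zero or a ray.

\begin{thm}\label{thm:algebraic}
Let $\bG$ be any linear algebraic group over $F$, and $G=\bG(F)$. Let $\bS$ be a maximal $F$-split torus, and let $\bN$ be the unipotent radical of a minimal parabolic $F$-subgroup of $\bG^\circ$ containing $\bS$. Let $C\subseteq X^*(\bS)\otimes\Q$ be the cone generated by the weights of $\bS$ on $\Lie(\bN)$. Then
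\[ c(kG)=\delta(C). \]
In particular, $kG$ is coherent if and only if the non-zero weights of $\bS$ on $\Lie(\bN)$ are all positive multiples of one another.
\end{thm}

Both theorems follow from a result on closed subgroups of $GL_N(\Qp)$. By restriction of scalars, these include the closed subgroups of general linear groups over $F$.

Let $P\leq GL_N(\Qp)$ be closed and solvable. Let $P^\circ$ be its intersection with the identity component of its Zariski closure. By the Lie--Kolchin theorem, $P^\circ$ acts on $\Lie(P)\otimes\overline{\Q}_p$ by triangular matrices, whose diagonal entries are characters $\beta:P^\circ\to\overline{\Q}_p^\times$. The \emph{weight cone} $C(P)\subseteq\Hom(P^\circ,\Q)$ is the cone generated by the homomorphisms $v\circ\beta$.

\begin{thm}\label{thm:general}
Let $G\leq GL_N(\Qp)$ be closed, and let $P\leq G$ be a closed solvable subgroup with $G/P$ compact. Put $C=C(P)$. Then $c(kG)=\delta(C)$. Moreover, $kG$ is $n$-coherent for every $n>\delta(C)$, and for no $n<\dim C$.
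\end{thm}

A $p$-adic Lie group $G$ is called \emph{uniscalar} if, for every $g\in G$, all eigenvalues of $\Ad(g)$ on $\Lie(G)$ have valuation zero. For groups that are not uniscalar, we can decide coherence without assuming that $P$ exists.

\begin{thm}\label{thm:free}
Let $G\leq GL_N(\Qp)$ be closed and not uniscalar. Then $kG$ is coherent if and only if $G$ has a closed cocompact solvable subgroup whose weight cone is a ray.
\end{thm}

Two questions are left open. When $C$ is a vector space of dimension $d\neq1$, Theorem \ref{thm:general} does not decide $n$-coherence for the single value $n=d$. We also do not decide coherence for uniscalar groups without a cocompact solvable subgroup. These include the discrete subgroups that are not virtually solvable, for which $kG$ is an ordinary group algebra.

Theorems \ref{thm:general} and \ref{thm:free} are proved in Section \ref{sec:char}, and Theorems \ref{thm:reductive} and \ref{thm:algebraic} in Section \ref{sec:alg}.

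\section{Coherent rings}

We use the following standard facts about modules over a ring $R$.
\begin{itemize}
\item An $n$-coherent ring is $(n+1)$-coherent, as one sees by passing to a syzygy.
\item If $D_n\to\dots\to D_0\to M\to0$ is exact and each $D_i$ is of type $\FP_\infty$, then $M$ is of type $\FP_n$. This follows by induction from Proposition 1.4 of \cite{Bie81}.
\item If $M$ is finitely presented, then $-\otimes_RM$ commutes with products. Hence a product of pure exact sequences is pure exact.
\item In a pure exact sequence, the flat dimension of each outer term is at most that of the middle term. Indeed, the sequence of character modules splits.
\end{itemize}

The next lemma is a form of the Bieri--Eckmann criterion, see Section 1 of \cite{Bie81}.

\begin{lem}\label{lem:BE}
Let $n\geq1$, and let $M$ be an $R$-module of type $\FP_n$. Then $M$ is of type $\FP_{n+1}$ if and only if $\Tor_n^R(R^A,M)=0$ for every set $A$. In particular, if $c(R)<n$ then $R$ is $n$-coherent.
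\end{lem}

\begin{proof}
Take an exact sequence $P_n\to\dots\to P_0\to M\to0$ with the $P_i$ finitely generated and free, and let $Z=\Ker(P_n\to P_{n-1})$. By Schanuel's lemma, $M$ is of type $\FP_{n+1}$ if and only if $Z$ is finitely generated. Since $R^A\otimes_RP_i=P_i^A$, the group $\Tor_n^R(R^A,M)$ is the cokernel of $R^A\otimes_RZ\to Z^A$. This map is surjective if $Z$ is finitely generated. Conversely, take $A=Z$. If $\sum_i q_i\otimes z_i$ maps to the family $(z)_{z\in Z}$, then the $z_i$ generate $Z$.
\end{proof}

\section{Augmented Iwasawa algebras}

\subsection{Definitions}

Let $G$ be a $p$-adic Lie group and $K$ a compact open subgroup, with completed group algebra $kK$. The augmented Iwasawa algebra is $kG=kK\otimes_{k[K]}k[G]$, with the ring structure extending those of the two factors. It does not depend on $K$. We refer to Section 2 of \cite{Tim23} for the construction and its functoriality. We need the following properties.
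\begin{itemize}
\item If $K$ is compact then $kK$ is Noetherian. See Theorem 33.4 of \cite{Sch11}; the case of a general complete discrete valuation ring follows from that of its residue field. By the Hilbert basis theorem, $k(\Z^s\times K)$ is Noetherian too.
\item If $H\leq G$ is open, then $kG$ is free over $kH$ on either side, with a basis of coset representatives. In particular $kG\otimes_{kH}k=k[G/H]$.
\item If $H\leq G$ is closed, then $kG$ is a faithfully flat right $kH$-module. This is the main result of Section 4 of \cite{Tim23}.
\end{itemize}

\subsection{Passing to subgroups}

\begin{lem}\label{lem:subgroups}
Let $G$ be a $p$-adic Lie group and $H$ a closed subgroup.
\begin{enumerate}
\item If $kG$ is $n$-coherent, so is $kH$.
\item We have $c(kH)\leq c(kG)$, with equality if $H$ has finite index.
\item If $G$ is a directed union of open subgroups $G_b$, then $c(kG)=\sup_bc(kG_b)$.
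\end{enumerate}
\end{lem}

\begin{proof}
1. By faithful flatness, $kG\otimes_{kH}-$ is exact, and it preserves and reflects finite generation. So it preserves and reflects type $\FP_n$ for each $n$.

2. Let $F_a$ be flat right $kH$-modules, and put $F_a'=F_a\otimes_{kH}kG$. For every $kH$-module $M$, the map $M\to kG\otimes_{kH}M$ is injective by faithful flatness. Tensoring with $F_a$ shows that $F_a$ is a pure $kH$-submodule of $F_a'$. So $\prod F_a$ is pure in $\prod F_a'$. The latter has flat dimension at most $c(kG)$ over $kG$, and hence over $kH$. This proves the inequality.

Now let $H$ have finite index, and let $F_a$ be flat right $kG$-modules. The surjections $F_a\otimes_{kH}kG\to F_a$ are pure, since their targets are flat. As $kG$ is free of finite rank over $kH$, their product is a pure surjection $(\prod F_a)\otimes_{kH}kG\to\prod F_a$. Its source has flat dimension at most $c(kH)$.

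3. A product $Q$ of flat right $kG$-modules is also a product of flat right $kG_b$-modules, and $\Tor_i^{kG}(Q,M)=\varinjlim_b\Tor_i^{kG_b}(Q,M)$. This gives one inequality, and part 2 gives the other.
\end{proof}

\subsection{Actions on contractible complexes}

For trees, the second part of the next proposition is essentially the theorem of \cite{Abe82}.

\begin{prop}\label{prop:action}
Let $G$ act on a contractible polysimplicial complex $X$ of dimension $s$. Suppose that the stabiliser $G_\sigma$ of each cell $\sigma$ is open and fixes $\sigma$ pointwise.
\begin{enumerate}
\item We have $c(kG)\leq s+\sup_\sigma c(kG_\sigma)$.
\item If $s\geq1$ and every $kG_\sigma$ is Noetherian, then $c(kG)\leq s-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ be a $kG$-module, and let $Q=\prod F_a$ be a product of flat right $kG$-modules. Put
\[ M_j=\bigoplus_\sigma kG\otimes_{kG_\sigma}M, \]
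where $\sigma$ runs over oriented representatives for the orbits of $j$-cells. The map $g\otimes m\mapsto g\sigma\otimes gm$ identifies $M_j$ with $C_j(X)\otimes_\Z M$. If $\partial\sigma=\sum\pm h\tau$, with $h\in G$ and $\tau$ among the representatives, then the boundary map becomes $x\otimes m\mapsto\sum\pm xh\otimes h^{-1}m$. This is well defined and $kG$-linear, because $h^{-1}G_\sigma h\leq G_\tau$. The augmented chain complex of $X$ is split exact over $\Z$, so we obtain an exact sequence of $kG$-modules
\[ 0\to M_s\to\dots\to M_0\to M\to0. \]
We have $\Tor_i^{kG}(Q,M_j)=\bigoplus_\sigma\Tor_i^{kG_\sigma}(Q,M)$, which vanishes for $i>\sup_\sigma c(kG_\sigma)$. Part 1 follows by dimension shifting.

In part 2 these groups vanish for all $i>0$, so
\[ \Tor_s^{kG}(Q,M)=\Ker\big(Q\otimes_{kG}M_s\to Q\otimes_{kG}M_{s-1}\big). \]
A finitely generated $kG_\sigma$-submodule $M'\leq M$ is finitely presented. So $Q\otimes_{kG_\sigma}M'$ equals $\prod_a(F_a\otimes_{kG_\sigma}M')$, which injects into $\prod_a(F_a\otimes_{kG_\sigma}M)$. Taking the direct limit over $M'$ and the sum over $\sigma$, we find that
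\[ Q\otimes_{kG}M_s\to\prod_a(F_a\otimes_{kG}M_s) \]
is injective. Each map $F_a\otimes_{kG}M_s\to F_a\otimes_{kG}M_{s-1}$ is injective by flatness. Hence $\Tor_s^{kG}(Q,M)=0$ for all $M$.
\end{proof}

The following consequence plays the role that Emerton's theorem on skew polynomial rings \cite{Eme08} plays in \cite{Tim23}.

\begin{lem}\label{lem:HNN}
Let $H$ be a $p$-adic Lie group generated by an open subgroup $B$ and an element $t$ with $tBt^{-1}\leq B$. Suppose that $kB$ is Noetherian, and that some homomorphism $H\to\Q$ vanishes on $B$ but not on $t$. Then $c(kH)=0$, and the trivial $kH$-module $k$ is of type $\FP_\infty$.
\end{lem}

\begin{proof}
We have $H=\big(\bigcup_{j\geq0}t^{-j}Bt^j\big)\rtimes\langle t\rangle$, an ascending HNN extension of $B$. Its Bass--Serre tree has one orbit of vertices and one orbit of edges, and all stabilisers are conjugate to $B$. So $c(kH)=0$ by Proposition \ref{prop:action}. The chain complex of the tree is an exact sequence $0\to k[H/B]\to k[H/B]\to k\to0$. The module $k[H/B]=kH\otimes_{kB}k$ is of type $\FP_\infty$ because $kB$ is Noetherian, and therefore so is $k$.
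\end{proof}

\section{Closed subgroups of the general linear group}\label{sec:structure}

Until Section \ref{sec:alg}, all algebraic groups, characters and Lie algebras are defined over $\Qp$.

\subsection{Unipotent subgroups}

Let $\fw$ be a Lie algebra of nilpotent matrices. Then $\exp\fw$ is the group of points of a unipotent algebraic group. It is a directed union of compact open subgroups. It is generated by the subgroups $\exp(\Qp X)$, as $X$ runs through any generating set of the Lie algebra $\fw$.

We say that $g\in GL_N(\Qp)$ \emph{contracts} a matrix $X$ if $\Ad(g)^jX\to0$ as $j\to\infty$. An $\Ad(g)$-stable subspace is the direct sum of three parts, on which the eigenvalues have positive, zero and negative valuation. The first consists of the vectors contracted by $g$, and the last of those contracted by $g^{-1}$. The next observation is familiar from the theory of contraction groups, see \cite{Wan84}.

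\begin{lem}\label{lem:contract}
Let $G\leq GL_N(\Qp)$ be closed. If $X\in\Lie(G)$ is contracted by some $g\in G$, then $X$ is nilpotent and $\exp(\Qp X)\leq G$. Hence, if $\fw$ is a Lie algebra of nilpotent matrices generated by such vectors, then $\exp\fw\leq G$.
\end{lem}

\begin{proof}
Conjugates of $X$ tend to $0$, so $X$ is nilpotent. For $a\in\Qp$ and large $j$, the element $g^j\exp(aX)g^{-j}=\exp(a\Ad(g)^jX)$ lies in $G$. So $\exp(aX)\in G$.
\end{proof}

\subsection{Solvable groups}\label{sub:solvable}

For a connected algebraic group $\mathbf H$, define
\[ \nu_{\mathbf H}:\mathbf H(\Qp)\to\Hom(X^*(\mathbf H),\Q),\qquad \nu_{\mathbf H}(h)(\chi)=v(\chi(h)). \]
This homomorphism is functorial in $\mathbf H$. Its kernel is open and its image is a full lattice.

Let $P\leq GL_N(\Qp)$ be a closed subgroup whose Zariski closure $\bP$ is connected and solvable. Write $\nu=\nu_\bP$ and $\fp=\Lie(\bP)$, and choose a maximal split torus $\bS\leq\bP$. The target of $\nu$ is $X_*(\bS)\otimes\Q$, and $\nu(\lambda(p))=\lambda$ for every cocharacter $\lambda$ of $\bS$. The kernel of $\nu$ is the semidirect product of a compact group with the unipotent radical, so it is a directed union of compact open subgroups.

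Let $\fa$ be the $\Q$-span of $\nu(P)$. By the \emph{weights} of an algebraic representation of $\bP$ we mean the restrictions to $\fa$ of its $\bS$-weights. Thus
\[ \fp=\fp_0\oplus\bigoplus_{\alpha\in\Phi}\fp_\alpha, \]
where $\Phi\subseteq\fa^*$ is the set of non-zero weights of $\fp$. Let $\fu$ be the subalgebra generated by the $\fp_\alpha$ with $\alpha\in\Phi$. It is an ideal of $\fp$ contained in $[\fp,\fp]$, so it consists of nilpotent matrices.

If $\beta$ is a character of $\bP$ over $\overline{\Q}_p$, then $v\circ\beta$ vanishes on compact subgroups, so it factors through $\nu$. Evaluating at the elements $\lambda(p)$ gives $v(\beta(g))=\langle\beta|_\bS,\nu(g)\rangle$. Therefore, in any algebraic representation of $\bP$, the eigenvalues of $g\in P$ have valuations $\alpha(\nu(g))$, where $\alpha$ runs through the weights.

\begin{prop}\label{prop:solvable}
With this notation, the following hold.
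\begin{enumerate}
\item $[\fp,\fp]\subseteq\Lie(P)$, and composition with $\nu$ identifies the cone generated by $\Phi$ with $C(P)$.
\item $\exp\fu\leq P$.
\item There is a closed subgroup $T\leq P$ such that $\nu(T)$ spans $\fa$ and $T_0=T\cap\Ker\nu$ is compact. It preserves each $\fp_\alpha$, and for a suitable norm on $\fp_\alpha$,
\[ \|\Ad(t)X\|=p^{-\alpha(\nu(t))}\|X\|\qquad(t\in T,\ X\in\fp_\alpha). \]
\end{enumerate}
\end{prop}

\begin{proof}
1. Each $u\in[P,P]$ is unipotent, and $\exp(\Z_p\log u)$ is the closure of $\langle u\rangle$. So $\log u\in\Lie(P)$. Since $[P,P]$ is Zariski dense in the unipotent group $[\bP,\bP]$, these logarithms span $[\fp,\fp]$. It follows that $P$ acts trivially on $\fp/\Lie(P)$, so $C(P)$ can be computed from the action on $\fp$.

2. Choose $g\in P$ with $\alpha(\nu(g))\neq0$ for all $\alpha\in\Phi$. The vectors of $\fp$ contracted by $g$ or $g^{-1}$ lie in $[\fp,\fp]$. Let $\fu'$ be the subalgebra they generate. By part 1 and Lemma \ref{lem:contract}, $\exp\fu'\leq P$. The part of $\fp$ on which $g$ has unit eigenvalues normalises $\fu'$, so $\fu'$ is an ideal. All eigenvalues of $g$ on $\fp/\fu'$ are units. By the choice of $g$, all weights of $\fp/\fu'$ are zero, so $\fu\subseteq\fu'$.

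3. Let $\mathbf M\leq\bP$ be the centraliser of the subtorus of $\bS$ whose cocharacters span $\fa$. Let $\mathbf U$ be the normal unipotent subgroup with Lie algebra $\fu$. Since $\fp=\fp_0+\fu$, the map $\mathbf M\to\bP/\mathbf U$ is surjective. Its kernel is unipotent, so it is surjective on $\Qp$-points. By part 2, $P=(P\cap\mathbf M)\exp\fu$, and hence $\nu(P\cap\mathbf M)=\nu(P)$.

Choose a basis $\lambda_1,\dots,\lambda_l$ of $\fa$ in $X_*(\bS)\cap\nu(P)$, and elements $t_i\in P\cap\mathbf M$ with $\nu(t_i)=\lambda_i$. The elements $\lambda_i(p)$ generate a discrete central subgroup $D$ of $\mathbf M(\Qp)$, on which $\nu$ is injective. The elements $\lambda_i(p)^{-1}t_i$ lie in $\Ker\nu$, so they lie in a compact subgroup $K$ of $\mathbf M(\Qp)$. Take $T=P\cap(D\times K)$, and choose a $K$-invariant norm on each $\fp_\alpha$.
\end{proof}

\subsection{Semisimple quotients}\label{sub:semisimple}

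For an isotropic almost $\Qp$-simple group $\mathbf H$, let $H^+$ be the subgroup of $\mathbf H(\Qp)$ generated by the unipotent elements. We use the following results.
\begin{itemize}
\item $H^+$ is open and of finite index in $\mathbf H(\Qp)$, by 6.14 of \cite{BT73}. It is simple if $\mathbf H$ is adjoint \cite{Tit64}. Its proper open subgroups are compact, by a theorem of Tits proved in \cite{Pra82}.
\item $H^+$ acts on the Bruhat--Tits building of $\mathbf H$, a contractible complex whose dimension is the $\Qp$-rank of $\mathbf H$. The stabiliser of each cell is compact and open, and fixes the cell pointwise. See \cite{Tit79}.
\item Let $\mathbf H_1$ be an algebraic subgroup of a connected group $\mathbf H_2$. Then $\mathbf H_2(\Qp)/\mathbf H_1(\Qp)$ is compact if and only if $\mathbf H_1$ contains a maximal connected split solvable subgroup of $\mathbf H_2$. The same holds over $F$. See Proposition 9.3 of \cite{BT65}. Such a subgroup is the product of a maximal split torus with the unipotent radical of a minimal parabolic subgroup.
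\end{itemize}

Let $G\leq GL_N(\Qp)$ be a closed subgroup whose Zariski closure $\bG$ is connected. Let $\bV$ be the unipotent radical of $\bG$, and write $\fg=\Lie(\bG)$ and $\fv=\Lie(\bV)$. The adjoint group of $\bG/\bV$ is a product of $\Qp$-simple groups $\bG_i$. Let $\pi_i:\bG\to\bG_i$ be the projections, and $G_i=\bG_i(\Qp)$. A set of indices used as a subscript denotes the corresponding product. Define
\[ J=\{i\mid d\pi_i(\Lie(G))\neq0\},\qquad I=\{i\in J\mid\pi_i(G)\text{ is not compact}\}. \]
For $i\notin J$, the restriction of $\pi_i$ to $G$ has open kernel. Its image is Zariski dense in $\bG_i$, so is not virtually solvable.

\begin{lem}\label{lem:quotients}
The map $\pi_J:G\to G_J$ is open, and $\pi_I(G)$ contains $G_I^+=\prod_{i\in I}G_i^+$. The group $G$ has a closed cocompact solvable subgroup if and only if $J$ contains every index.
\end{lem}

\begin{proof}
By Zariski density, $\Lie(G)$ is an ideal of $\fg$. So its image in $\prod_i\Lie(\bG_i)$ is $\Lie(\bG_J)$, and $\pi_J$ is open. For $i\in I$, the group $\pi_i(G)\cap G_i^+$ is open and not compact, so it equals $G_i^+$. Hence $\pi_I(G)\cap G_i^+$ is an open normal subgroup of the simple group $G_i^+$, and equals $G_i^+$.

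Suppose that $P\leq G$ is cocompact and $i\notin J$. Then $\pi_i(P)$ has finite index in $\pi_i(G)$, so $P$ is not solvable. Conversely, suppose that $J$ contains every index, and let $B\leq G_J$ be closed, cocompact and solvable. The orbits of $G$ on $G_J/B$ are open, hence compact. So $G\cap\pi_J^{-1}(B)$ is cocompact in $G$. It is solvable because $\Ker\pi_J$ is.
\end{proof}

Now suppose that $P\leq G$ is closed and cocompact, with connected solvable Zariski closure. We use the notation of subsection \ref{sub:solvable}. Choose a Levi decomposition $\bG=\bL\ltimes\bV$ with $\bS\leq\bL$, and a maximal split torus $\bS'$ of $\bL$ containing $\bS$. Let $\bL_i$ be the almost simple factor of $\bL$ lying over $\bG_i$. Then
\[ X_*(\bS')\otimes\Q=\mathfrak z\oplus\bigoplus_i\fa_i, \]
where $\mathfrak z$ comes from the centre of $\bL$ and $\fa_i$ from $\bL_i$. We identify $\mathfrak z$ with the target of $\nu_\bG$, and let $\fa_0\subseteq\mathfrak z$ be the span of $\nu_\bG(G)$. Let $\Psi\subseteq\fa^*$ be the set of non-zero weights of $\fv$.

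\begin{prop}\label{prop:weights}
We have $\fa=\fa_0\oplus\bigoplus_{i\in I}\fa_i$. Let $\Sigma\subseteq\fa^*$ be the set of relative roots of the $\bL_i$ with $i\in I$. Then, for some positive system $\Sigma^+$,
\[ \Sigma^+\cup\Psi\subseteq\Phi\subseteq\Sigma\cup\Psi. \]
\end{prop}

\begin{proof}
Let $\bB=\pi_I(\bP)$ and $B=\bB(\Qp)$. Consider $\phi=(\nu_\bG,\pi_I):G\to\nu_\bG(G)\times G_I$. Since $G_I^+$ is perfect, $\phi([G,G])$ contains $\{0\}\times G_I^+$. So $\phi(G)$ has finite index, and the target of $\phi$ is $\Omega\,\phi(P)$ for some compact set $\Omega$. In particular $G_I/B$ is compact. Thus $\bB$ contains a maximal connected split solvable subgroup of $\bG_I$. By conjugacy of maximal split tori in $\bB$, we may take its torus to be $\pi_I(\bS)$.

For $g\in P$, the components of $\nu(g)$ in $\mathfrak z$ and in $\bigoplus_{i\in I}\fa_i$ are $\nu_\bG(g)$ and $\nu_\bB(\pi_I(g))$. The other components vanish, because $\pi_i(G)$ is compact for $i\notin I$. The group $\nu_\bG(G)\times B$ is also the product of a compact set with $\phi(P)$. So $\nu(P)$ has finite index in $\nu_\bG(G)\times\nu_\bB(B)$, which gives the formula for $\fa$. Since $\fp$ surjects onto $\Lie(\bB)$, the set $\Phi$ contains a positive system. The non-zero weights of $\fg$ are $\Sigma\cup\Psi$, so $\Phi\subseteq\Sigma\cup\Psi$.

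It remains to show that $\Psi\subseteq\Phi$. We first claim that $\mathfrak q=\fg/\Lie(G)$ is abelian. The action of $G$ on $\mathfrak q$ has zero derivative, so it has open kernel. Hence the image of $P$ in $GL(\mathfrak q)$ has finite index in that of $G$, and the connected groups $\bP$ and $\bG$ have the same image. So $\mathfrak q$ is the sum of its centre and the image of $\fp$. As $[\fp,\fp]\subseteq\Lie(P)$, the claim follows.

Let $X\in\fv$ be contracted by an element of $P$. Then $X\in[\fg,\fg]\subseteq\Lie(G)$, so $\exp(\Qp X)\leq G$ by Lemma \ref{lem:contract}. Consider the morphism $a\mapsto\exp(aX)\bP$ from the affine line to $\bV\bP/\bP$. Its target is closed in $\bG/\bP$, and is affine because it is a homogeneous space for a unipotent group. Its values on $\Qp$ lie in the compact image of $G/P$. A bounded polynomial is constant, so the morphism is constant and $X\in\fp$. Therefore every element of $P$ has unit eigenvalues on $\fv/(\fv\cap\fp)$. All weights of this quotient are thus zero, and $\Psi\subseteq\Phi$.
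\end{proof}

\section{Non-coherence for three families of groups}\label{sec:lower}

\subsection{Statements}

For the first two statements, let $P$ be as in subsection \ref{sub:solvable}, and let $T$ be as in Proposition \ref{prop:solvable}. For a subgroup $\Gamma\leq\nu(T)$, put $T_\Gamma=T\cap\nu^{-1}(\Gamma)$. If $\fw\subseteq\fu$ is a $T$-stable subalgebra and $W=\exp\fw$, then $T_\Gamma W$ is a subgroup of $P$. It is closed, because it meets the open subgroup $\Ker\nu$ in the closed subgroup $T_0W$.

\begin{thm}\label{thm:tor}
Let $H=T_\Gamma W$, where $\Gamma$ has rank $m\geq1$. Suppose that the restrictions to $\Gamma$ of the $\alpha\in\Phi$ with $\fw\cap\fp_\alpha\neq0$ generate $\Hom(\Gamma,\Q)$ as a cone. Then
\[ \Tor_m^{kH}\big((kH)^\N,k\big)\neq0. \]
\end{thm}

\begin{thm}\label{thm:FP}
Suppose that $d=\dim C(P)\geq1$. Then $P$ has a closed subgroup $H$ whose trivial module $k$ is of type $\FP_{d-1}$ but not of type $\FP_d$ over $kH$.
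\end{thm}

The two non-coherent examples in Section 7 of \cite{Tim23} are the prototypes for the case $m=1$ of Theorem \ref{thm:tor}. The subgroups in Theorem \ref{thm:FP} are $p$-adic counterparts of the Stallings--Bieri groups, see \cite{Bie81}, and of the metabelian groups studied in \cite{Abe86}.

\begin{thm}\label{thm:F2}
Let $G\leq GL_N(\Qp)$ be closed, and let $W=\exp\fw$ be a normal subgroup of $G$, where $\fw$ is a Lie algebra of nilpotent matrices. Let $\pi$ be a homomorphism on $G$ whose kernel is open and contains $W$. Suppose that $f,g\in G$ are such that $\pi(f),\pi(g)$ freely generate a free group, and $f$ contracts a non-zero vector of $\fw$. Then $kG$ is not coherent.
\end{thm}

\subsection{Two lemmas}

All of our classes in Tor come from the following lemma.

\begin{lem}\label{lem:ore}
Let $\fw$ be a Lie algebra of nilpotent $N\times N$ matrices, $W=\exp\fw$, and let $X_1,\dots,X_s\in\fw$ be non-zero. There is a sequence $(b_j)_{j\in\N}$ in $k[W]$ with the following properties.
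\begin{enumerate}
\item $b_j\in k[W]\big(\exp(p^{-j}X_i)-1\big)$ for all $i$ and $j$.
\item For each compact subgroup $K\leq GL_N(\Qp)$, the image of $b_j$ in $k[GL_N(\Qp)/K]$ is non-zero for all sufficiently large $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z$ be an indeterminate, and let $\Delta\leq GL_N(\Qp[z])$ be generated by the elements $x_i=\exp(zX_i)$. By Engel's theorem $\Delta$ is conjugate to a group of unitriangular matrices, so it is a finitely generated torsion-free nilpotent group. Therefore $k[\Delta]$ is an iterated skew Laurent polynomial ring over $k$, and hence a Noetherian domain. By the Ore condition, there is a non-zero element
\[ b\in\bigcap_{i=1}^sk[\Delta](x_i-1). \]
Let $b_j$ be its image under the homomorphism $\Delta\to W$ given by $z\mapsto p^{-j}$. The first property is then clear.

Let $x\neq y$ lie in the support of $b$. The polynomial matrix $x^{-1}y$ takes the value $1$ at $z=0$, but is not identically $1$. So it is not constant, and its value at $p^{-j}$ lies outside $K$ for large $j$. Thus, for large $j$, the support of $b$ maps injectively to $GL_N(\Qp)/K$. This gives the second property.
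\end{proof}

For $K$ an open subgroup of a $p$-adic Lie group $H$ and $x\in kH$, we write $xK$ for the image of $x$ in $k[H/K]$.

\begin{lem}\label{lem:homology}
Let $H$ be a $p$-adic Lie group. Let $E$ be an open normal subgroup which is a directed union of compact open subgroups, and let $\Gamma=H/E$. Put $Q=(kH)^\N$ and $\overline Q=Q\otimes_{kE}k$, on which $\Gamma$ acts by right multiplication. Then
\[ \Tor_i^{kH}(Q,k)\cong H_i(\Gamma,\overline Q). \]
A sequence $(q_j)\in Q$ has zero image in $\overline Q$ if and only if there is a single compact open subgroup $K\leq E$ with $q_jK=0$ for all $j$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:subgroups}, $c(kE)=0$, so $Q$ is flat over $kE$. Since $k[\Gamma]=kH\otimes_{kE}k$, the group $\Tor_i^{kH}(Q,k[\Gamma])$ is zero for $i>0$ and is $\overline Q$ for $i=0$. So $\Tor^{kH}_*(Q,k)$ can be computed from a free $k[\Gamma]$-resolution of $k$, which proves the first statement.

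For $K\leq E$ compact and open, $k$ is finitely presented over $kK$. Hence
\[ \overline Q=\varinjlim_KQ\otimes_{kK}k=\varinjlim_Kk[H/K]^\N, \]
which proves the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tor}}

Apply Lemma \ref{lem:homology} with $E=T_0W$. Since $\Gamma\cong\Z^m$, we have $H_m(\Gamma,\overline Q)\cong\overline Q^{\,\Gamma}$. So we must find a non-zero $\Gamma$-invariant element of $\overline Q$.

Choose a non-zero $X_\alpha\in\fw\cap\fp_\alpha$ for each $\alpha\in\Phi$ for which this space is non-zero. Let $(b_j)$ be given by Lemma \ref{lem:ore} for these vectors. Fix a compact open subgroup $K\leq E$ containing $T_0$. For $\gamma\in\Gamma$ choose a lift $t_\gamma\in T_\Gamma$, with $t_0=1$. Then $t_\gamma t_{\gamma'}K=t_{\gamma+\gamma'}K$.

By hypothesis, $\min_\alpha\alpha(\gamma)\to-\infty$ as $\gamma\to\infty$ in $\Gamma$. Also $\|\Ad(t_\gamma)^{-1}X_\alpha\|=p^{\alpha(\gamma)}\|X_\alpha\|$. So for each $j$ there is a finite set $\Omega_j\subseteq\Gamma$ with the following property: if $\gamma\notin\Omega_j$, then $t_\gamma^{-1}\exp(p^{-j}X_\alpha)t_\gamma\in K$ for some $\alpha$. The element $\exp(p^{-j}X_\alpha)$ then fixes the coset $t_\gamma K$, so by the first property of $b_j$,
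\[ b_jt_\gamma K=0\qquad\text{for all }\gamma\notin\Omega_j. \]

Let $\epsilon_1,\dots,\epsilon_m$ be a basis of $\Gamma$. Choose a finite set $\Omega_j'\subseteq\Gamma$ containing $0$, $\Omega_j$ and all the $\Omega_j-\epsilon_i$. Define
\[ q_j=b_j\sum_{\gamma\in\Omega_j'}t_\gamma. \]
Both $\Omega_j'$ and $\Omega_j'+\epsilon_i$ contain $\Omega_j$, so
\[ q_jt_{\epsilon_i}K=\sum_{\gamma\in\Omega_j}b_jt_\gamma K=q_jK \]
for all $i$ and $j$. By Lemma \ref{lem:homology}, the image of $(q_j)$ in $\overline Q$ is $\Gamma$-invariant.

Let $K'\leq E$ be any compact open subgroup. The part of $q_jK'$ supported on $E/K'$ is $b_jK'$, which is non-zero for large $j$. So the image of $(q_j)$ in $\overline Q$ is non-zero. \qed

\subsection{Proof of Theorem \ref{thm:FP}}

\emph{Choice of the subgroup.} Let $\fu=\fu^1\supseteq\fu^2\supseteq\cdots$ be the lower central series. Its terms are stable under $\bP$. We choose linearly independent weights $\alpha_1,\dots,\alpha_d\in\Phi$ inductively. Given $\alpha_1,\dots,\alpha_{i-1}$, let $j_i$ be the largest integer such that $\fu^{j_i}$ has a weight outside their span. Let $\alpha_i$ be such a weight, and put $\fw_i=\fu^{j_i}\cap\fp_{\alpha_i}$.

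For $l\leq i$, the space $[\fw_l,\fw_i]$ lies in $\fu^{j_i+1}$ and has weight $\alpha_l+\alpha_i$. This weight is outside the span of $\alpha_1,\dots,\alpha_{i-1}$, so $[\fw_l,\fw_i]=0$. Thus $\fw=\fw_1\oplus\dots\oplus\fw_d$ is an abelian $T$-stable subalgebra. Write $W=\exp\fw=W_1\times\dots\times W_d$. Each $\alpha_i$ is non-zero on $\nu(T)$, so $T$ normalises no non-trivial compact subgroup of $W$. In particular $T_0\cap W=1$.

Choose $\Gamma\leq\nu(T)$ which is mapped by $(\alpha_1,\dots,\alpha_d)$ isomorphically onto a full lattice in the hyperplane $x_1+\dots+x_d=0$ of $\Q^d$. Let $H=T_\Gamma W=T_\Gamma\ltimes W$.

Suppose that $d=1$. Then $H=T_0W$ is a non-compact directed union of compact open subgroups. If the augmentation ideal of $kH$ were finitely generated, its generators would lie in $kK$ for some compact open $K$. This would give $k[H/K]=k$, which is false. So $k$ is of type $\FP_0$ but not $\FP_1$. From now on we assume $d\geq2$.

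\medskip
\emph{Some modules of type $\FP_\infty$.} For $A\subseteq\{1,\dots,d\}$, put
\[ W_A=\prod_{i\in A}W_i,\qquad H_A=T_\Gamma W_A,\qquad M_A=kH\otimes_{kH_A}k. \]
We claim that $M_A$ is of type $\FP_\infty$ when $A$ is a proper subset. In this case there is $t\in T_\Gamma$ with $\nu(t)\neq0$ and $\alpha_i(\nu(t))>0$ for all $i\in A$. Let $B$ be the product of $T_0$ with the exponentials of the unit balls of the $\fw_i$, for $i\in A$. This is a compact open subgroup of $H_A$ with $tBt^{-1}\leq B$. Together with $t$ it generates $H'=\langle t\rangle T_0W_A$. By Lemma \ref{lem:HNN}, $k$ is of type $\FP_\infty$ over $kH'$. Hence $k[H_A/H']$ is of type $\FP_\infty$ over $kH_A$.

The subgroup $H'$ is open and normal in $H_A$, with finitely generated abelian quotient. So $k$ has a resolution by finitely generated free $k[H_A/H']$-modules. It follows that $k$ is of type $\FP_\infty$ over $kH_A$, and the claim follows by flatness.

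\medskip
\emph{A partial resolution.} Let $D_j=\bigoplus_{|A|=d-j}M_A$. The natural maps $M_A\to M_{A\cup\{i\}}$, with the usual alternating signs, give a complex of $kH$-modules
\begin{equation}\label{eq:cube}
D_d\to D_{d-1}\to\dots\to D_1\to D_0=k\to0.
\end{equation}
We show that it is exact at $D_j$ for $j<d$.

Let $L=L_1\times\dots\times L_d$ run through the products of $T_0$-stable lattices $L_i\leq W_i$. Representatives for $T_\Gamma/T_0$ form a basis both of $kH$ over $k(WT_0)$ and of $kH_A$ over $k(W_AT_0)$. Therefore
\[ M_A=k(WT_0)\otimes_{k(W_AT_0)}k=\varinjlim_Lk(LT_0)\otimes_{k(L_AT_0)}k=\varinjlim_Lk(L/L_A)=k(W/W_A), \]
compatibly with the natural maps. In the third equality, the tensor product agrees with the completed one because $k$ is finitely presented.

Let $e_i$ be the endomorphism of $kW$ induced by the projection $W\to W$ which kills $W_i$ and fixes the other factors. The $e_i$ are commuting idempotents. So $kW=\bigoplus_{A'}N_{A'}$ as a $k$-module, where $A'$ runs over the subsets of $\{1,\dots,d\}$, and $e_i$ acts on $N_{A'}$ by $0$ if $i\in A'$ and by $1$ otherwise. Identifying $k(W/W_A)$ with the image of $\prod_{i\in A}e_i$, we get
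\[ M_A=\bigoplus_{A'\cap A=\emptyset}N_{A'}, \]
and the natural maps become the projections. Thus \eqref{eq:cube} is a direct sum of complexes indexed by $A'$. The summand for $A'$ is the augmented cochain complex, with coefficients in $N_{A'}$, of the simplex on the complement of $A'$. It is exact unless this complement is empty, in which case it is concentrated in $D_d$. This proves the exactness we need.

\medskip
\emph{Conclusion.} The $d$ modules $D_1,\dots,D_d$ are of type $\FP_\infty$, so $k$ is of type $\FP_{d-1}$. The restrictions of $\alpha_1,\dots,\alpha_d$ to $\Gamma$ span $\Hom(\Gamma,\Q)$ and have sum zero, so they generate it as a cone. By Theorem \ref{thm:tor}, $\Tor_{d-1}^{kH}((kH)^\N,k)\neq0$. By Lemma \ref{lem:BE}, $k$ is not of type $\FP_d$. \qed

\subsection{Proof of Theorem \ref{thm:F2}}

The group $H=\langle f,g\rangle W$ meets the open subgroup $\Ker\pi$ in $W$. So $H$ is closed, $W$ is open in $H$, and $\Gamma=H/W$ is free on the images of $f$ and $g$. By Lemma \ref{lem:homology} with $E=W$, the group $\Tor_1^{kH}(Q,k)$ is the kernel of
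\[ \overline Q\oplus\overline Q\to\overline Q,\qquad(q,q')\mapsto q(g-1)+q'(f-1). \]

Let $X\in\fw$ be a non-zero vector contracted by $f$. Let $(b_j)$ be given by Lemma \ref{lem:ore} for $X$ and $\Ad(g)X$. Fix a compact open subgroup $K\leq W$, and choose $n_j$ with $f^{n_j}\exp(p^{-j}X)f^{-n_j}\in K$. Then $\exp(p^{-j}X)$ fixes the coset $f^{-n_j}K$, and $\exp(p^{-j}\Ad(g)X)$ fixes $gf^{-n_j}K$. Hence $b_j(g-1)f^{-n_j}K=0$ for all $j$.

Write $f^{-n_j}-1=y_j(f-1)$ with $y_j\in k[\langle f\rangle]$. Then
\[ b_j(g-1)+b_j(g-1)y_j(f-1)=b_j(g-1)f^{-n_j}. \]
So the sequences $q=(b_j)$ and $q'=(b_j(g-1)y_j)$ give an element of the kernel. The image of $q$ in $\overline Q$ is non-zero, by the second property in Lemma \ref{lem:ore}. Therefore $c(kG)\geq c(kH)\geq1$. \qed

\section{Characterisations of coherence}\label{sec:char}

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
Let $G$ and $P$ be as in Theorem \ref{thm:general}. Then $c(kG)\leq\delta(C(P))$.
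\end{prop}

\begin{proof}
By Lemma \ref{lem:subgroups} we may pass to subgroups of finite index, and assume that the Zariski closures of $G$ and $P$ are connected. We use the notation of subsection \ref{sub:semisimple}, and write $V=\bV(\Qp)$ and $d=\dim C(P)$.

We first replace $G$ by a more convenient group. It is a closed subgroup of
\[ G^\sharp=\{g\in\bG(\Qp)\mid\nu_\bG(g)\in\fa_0,\text{ and }\pi_i(g)\in\pi_i(G)\text{ for all }i\notin I\}, \]
which is open in $\bG(\Qp)$. Let $\Lambda$ be the group of elements $\lambda(p)$, where $\lambda\in\fa_0$ is a cocharacter of the centre of $\bL$. Let $L^+$ be the product of the $L_i^+$ with $i\in I$. Let $K$ be a compact open subgroup of $G^\sharp\cap\bL\cap\Ker\pi_I$. These three groups commute with one another, and
\[ H=(\Lambda\times KL^+)\ltimes V \]
is an open subgroup of $G^\sharp$. The homomorphism $(\nu_\bG,(\pi_i)_i)$ on $G^\sharp/V$ has compact kernel. Its image lies in the product of a lattice in $\fa_0$, the group $G_I$, and the compact groups $\pi_i(G)$ for $i\notin I$. The image of $H$ has finite index in this product. So $H$ has finite index in $G^\sharp$, and $c(kG)\leq c(kH)$ by Lemma \ref{lem:subgroups}.

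Let $\Lambda'\leq\Lambda$ be the centraliser of $V$, so $\Lambda'$ is central in $H$. The eigenvalues of $\Lambda$ on $\fv$ are powers of $p$, so $\Lambda/\Lambda'\cong\Z^e$ for some $e$. For $i\in I$, let $r_i=\dim\fa_i$, and let $X_i$ be the building of $\bL_i$. The group $H$ acts on $X_i$ through $\pi_i(H)=G_i^+$. By Proposition \ref{prop:weights}, the common kernel of $\Phi$ in $\fa$ is the span of $\nu_\bG(\Lambda')$. Therefore
\[ d=e+\sum_{i\in I}r_i. \]

Let $H$ act on $\R^e\times\prod_{i\in I}X_i$, acting on the cubical complex $\R^e$ by translations through $\Lambda/\Lambda'$. The cell stabilisers have the form $\Lambda'\times(K'\ltimes V)$ with $K'$ compact. Such a group is the directed union of the open subgroups $\Lambda'\times K'V'$, where $V'\leq V$ is compact, open and normalised by $K'$. These subgroups have Noetherian augmented Iwasawa algebras. By Lemma \ref{lem:subgroups} and Proposition \ref{prop:action}, $c(kH)\leq d$.

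Now suppose that $C(P)$ is not a vector space. We must show that $c(kH)\leq d-1$. There is $\lambda\in\fa$ such that the numbers $\alpha(\lambda)$, for $\alpha\in\Phi$, are non-negative and not all zero. Recall that $\Psi\subseteq\Phi$.

\medskip
\emph{Case 1: $\psi(\lambda)>0$ for some $\psi\in\Psi$.} The Weyl group of $\Sigma$ permutes $\Psi$, and the average of $\lambda$ under this group is its component $\lambda_0\in\fa_0$. So $\lambda_0$ is non-negative on $\Psi$ and not identically zero on $\Psi$. Rescaling $\lambda_0$, we find $t\in\Lambda$ whose image in $\Lambda/\Lambda'$ is primitive, and whose eigenvalues on $\fv$ are non-negative powers of $p$.

Let $H$ act on $\R^{e-1}\times\prod_{i\in I}X_i$, using $\Lambda/\Lambda'\langle t\rangle\cong\Z^{e-1}$. The stabilisers have the form $\Lambda'\times((\langle t\rangle\times K')\ltimes V)$ with $K'$ compact. Given a compact open subset of $V$, the union of its conjugates by the elements $t^jx$, with $j\geq0$ and $x\in K'$, is bounded. It therefore generates a compact open subgroup $V'$, which is normalised by $K'$ and satisfies $tV't^{-1}\leq V'$. So each stabiliser is a directed union of open subgroups $\langle t,B\rangle$ with $B=\Lambda'\times K'V'$. Lemma \ref{lem:HNN} applies to these, so the stabilisers have $c=0$. Proposition \ref{prop:action} gives $c(kH)\leq d-1$.

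\medskip
\emph{Case 2: $\psi(\lambda)=0$ for all $\psi\in\Psi$.} Then $\lambda$ is non-zero on some root in $\Sigma$, so it has a non-zero component in $\fa_i$ for some $i\in I$. A multiple of $\lambda$ is a cocharacter of the kernel of the action of $\bL$ on $\bV$. This kernel is a normal subgroup with non-trivial image in $\bG_i$, so it contains $\bL_i$. That is, $\bL_i$ centralises $\bV$.

Let $H$ act on $\R^e\times\prod_{l\in I\setminus\{i\}}X_l$, which has dimension $d-r_i$. The stabilisers have the form $\Lambda'\times(L_i^+K'\ltimes V)$, where $K'$ is compact and centralises $\bL_i$. Each is a directed union of open subgroups $\Lambda'\times L_i^+K'V'$, where $V'\leq V$ is compact, open and normalised by $K'$. These subgroups act on $X_i$, and their cell stabilisers are products of $\Lambda'$ with a compact group. By the second part of Proposition \ref{prop:action}, they have $c\leq r_i-1$. By Lemma \ref{lem:subgroups} and the first part of Proposition \ref{prop:action},
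\[ c(kH)\leq(d-r_i)+(r_i-1)=d-1.\qedhere \]
\end{proof}

\subsection{Groups with a cocompact solvable subgroup}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $d=\dim C$. By Proposition \ref{prop:upper}, $c(kG)\leq\delta(C)$. By Lemma \ref{lem:BE}, $kG$ is $n$-coherent for $n>\delta(C)$. If $d=0$ there is nothing more to prove, so let $d\geq1$. We may replace $P$ by $P^\circ$.

By Theorem \ref{thm:FP} and Lemma \ref{lem:subgroups}, $kG$ is not $(d-1)$-coherent. So it is not $n$-coherent for any $n<d$, and $c(kG)\geq d-1$ by Lemma \ref{lem:BE}.

Finally, suppose that $C$ is a vector space. Choose $\Gamma\leq\nu(T)$ of rank $d$ which meets the common kernel of $\Phi$ trivially. Then $\Phi$ generates $\Hom(\Gamma,\Q)$ as a cone. Theorem \ref{thm:tor} with $\fw=\fu$ gives a closed subgroup $H\leq G$ with $c(kH)\geq d$. Hence $c(kG)\geq d$.
\end{proof}

The bound $n>\delta(C)$ cannot be lowered in general when $C$ is a vector space. Indeed, the group $H$ constructed for Theorem \ref{thm:FP} has as its weight cone a vector space of dimension $d-1$, and $kH$ is not $(d-1)$-coherent.

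\subsection{Groups that are not uniscalar}

We need two results on free subgroups. By the Tits alternative \cite{Tit72}, a linear group in characteristic zero is virtually solvable or contains a non-abelian free group. The second result is Theorem 1.1 of \cite{Aou11}, which we use in the following form. Take a finitely generated linear group that is not virtually solvable, and a probability measure on it whose support is a finite symmetric generating set. Then the $n$th steps of two independent random walks generate a non-abelian free group with probability tending to $1$.

\begin{proof}[Proof of Theorem \ref{thm:free}]
If $G$ has a closed cocompact solvable subgroup whose weight cone is a ray, then $kG$ is coherent by Theorem \ref{thm:general}. Conversely, suppose that $kG$ is coherent. Passing to a subgroup of finite index, we may assume that the Zariski closure $\bG$ is connected. We use the notation of subsection \ref{sub:semisimple}.

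Let $\bB$ be a maximal connected split solvable subgroup of $\bG_I$, and put $G'=G\cap\pi_I^{-1}(\bB)$. As in the proof of Lemma \ref{lem:quotients}, $G'$ is cocompact in $G$. It is not uniscalar. This is clear if $I$ is empty, since then $G'=G$. Otherwise it holds because $\Lie(G')$ surjects onto $\Lie(\bB)$, and $\pi_I(G')$ has finite index in $\bB(\Qp)$.

Suppose that $X\in\Lie(G')$ is contracted by an element of $G'$. Then $X$ is nilpotent. For $i\notin I$ we have $d\pi_i(X)=0$, since either $i\notin J$ or $\pi_i(G)$ is compact. So the image of $X$ in $\fg/\fv$ is tangent to the unipotent subgroup of $\bG/\bV$ which lifts the unipotent radical of $\bB$. Hence all such $X$ together generate a Lie algebra $\fw\neq0$ of nilpotent matrices. By Lemma \ref{lem:contract}, $W=\exp\fw$ is a normal subgroup of $G'$.

For $h\in G'$, the closure of $\langle h\rangle W$ is a solvable group with coherent augmented Iwasawa algebra. By Theorem \ref{thm:general}, its weight cone is zero or a ray. So the valuations of the eigenvalues of $h$ on $\fw$ do not take both signs. Some $h$ contracts a non-zero vector of $\fw$, so the homomorphism
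\[ \chi:G'\to\Z,\qquad\chi(h)=v\big(\det\Ad(h)|_\fw\big) \]
is non-zero.

We claim that $J$ contains every index. Suppose that $l\notin J$. The kernel of $\pi_l$ on $G'$ is open and contains $W$. The group $\pi_l(G')$ has finite index in $\pi_l(G)$, so it is not virtually solvable. By the Tits alternative, there is a finitely generated subgroup $\Delta\leq G'$ such that $\pi_l(\Delta)$ is not virtually solvable and $\chi(\Delta)\neq0$. Let $f_n$ and $g_n$ be independent simple random walks on $\Delta$. The probability that $\chi(f_n)=0$ tends to $0$. By Aoun's theorem, there are therefore $f,g\in\Delta$ such that $\chi(f)\neq0$ and $\pi_l(f),\pi_l(g)$ generate a non-abelian free group. These two elements are then a free basis of that group. Replacing $f$ by $f^{-1}$ if necessary, we have $\chi(f)>0$, so $f$ contracts a non-zero vector of $\fw$. By Theorem \ref{thm:F2}, $kG'$ is not coherent. This contradicts Lemma \ref{lem:subgroups}, and proves the claim.

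By the claim, $\pi_i(G)$ is compact for all $i\notin I$. Let $P\leq G'$ be the common kernel of these $\pi_i$. It is the inverse image in $G$ of $\bB(\Qp)\times\{1\}$, so it is closed and solvable. The map $\pi_J$ is open, and its image has finite index in $G_I\times\prod_{i\notin I}\pi_i(G)$. So $P$ is cocompact in $G$. It follows that $\chi(P)\neq0$. Since $W\leq P$, this gives $C(P)\neq0$. By Theorem \ref{thm:general}, $C(P)$ is a ray.
\end{proof}

\section{Coherence for algebraic groups}\label{sec:alg}

\subsection{Linear algebraic groups}

\begin{proof}[Proof of Theorem \ref{thm:algebraic}]
By restriction of scalars, $G$ is a closed subgroup of some $GL_N(\Qp)$. The subgroup $P=\bS(F)\bN(F)$ is closed, solvable and cocompact, and $P=P^\circ$. Its non-trivial diagonal characters on $\Lie(P)\otimes_{\Qp}\overline{\Q}_p$ are the $\sigma\circ\alpha$, where $\alpha$ is a non-zero weight of $\bS$ on $\Lie(\bN)$ and $\sigma:F\to\overline{\Q}_p$ is a $\Qp$-embedding. The homomorphism $v\circ\sigma\circ\alpha$ does not depend on $\sigma$, and the resulting linear map $X^*(\bS)\otimes\Q\to\Hom(P,\Q)$ is injective. So $C(P)\cong C$, and Theorem \ref{thm:general} applies.
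\end{proof}

\begin{ex}
Let $G=SL_2(F)\ltimes F^2$. The weights are $2,1,-1$, so $C$ is a line and $c(kG)=1$. Thus $kG$ is $2$-coherent but not coherent, although $G$ has rank one.
\end{ex}

\subsection{Reductive groups}

\begin{proof}[Proof of Theorem \ref{thm:reductive}]
If $r=0$, then $G$ is compact modulo its centre. So it has an open subgroup of finite index of the form $\Z^s\times K$ with $K$ compact, and $kG$ is Noetherian.

Let $r\geq1$, and take $P$ as in the previous proof. The cone $C(P)$ is generated by the $r$ simple relative roots, which are linearly independent. So $\dim C(P)=r$ and $\delta(C(P))=r-1$. By Theorem \ref{thm:general}, $kG$ is $n$-coherent for every $n\geq r$, and for no $n<r$.
\end{proof}

\begin{ex}
Let $D$ be a finite-dimensional central division algebra over $F$. Then $kGL_m(D)$ is $n$-coherent if and only if $n\geq m-1$. In particular $kGL_2(D)$ is coherent, as is the augmented Iwasawa algebra of a unitary group in three variables.
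\end{ex}

\end{document}
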